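\documentclass[english,aps,manuscript]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{babel}
\newtheorem{theorem}{Theorem}
\begin{document}

\title{Structure formation in a dissipative relativistic gas: the exact
range of the Jeans growth rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dissipative corrections to the Jeans instability of a relativistic gas were
obtained in Ref.~\cite{MSG} from first order constitutive equations,
Newtonian gravity and an approximate factorization of the dispersion relation.
Here the problem is treated with the linearized Einstein--Boltzmann equations
on the Einstein static universe, with none of these approximations. The
transport coefficients do not enter the critical wave number, but they do
constrain the growth rate, and we determine exactly to what extent. For given
shear viscosity, bulk viscosity and thermal conductivity, the growth rates
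produced by all linear collision operators fill an open interval whose ends are
given by two explicit quartic equations. This holds at every temperature and
Knudsen number, and it yields optimal collision-independent bounds in closed
form. We also prove that the first order formalism gives the kinetic growth
rate within a factor $(1-\epsilon)^{\pm1}$, where $\epsilon$ is an explicit
Knudsen number, uniformly up to the threshold.
\end{abstract}
\maketitle

\section{Introduction}

The effect of dissipation on the instability found by Jeans \cite{Jeans} is an
old question. For a Newtonian fluid, Kato and Kumar showed that heat conduction
replaces the adiabatic sound speed by the isothermal one in the instability
criterion, and that viscosity leaves the criterion unchanged \cite{KK}. The
relativistic problem is more delicate, because Eckart's law for the heat flux
has spurious instabilities of its own \cite{HL}. Mondrag\'on-Su\'arez,
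Sandoval-Villalbazo and Garc\'{\i}a-Perciante \cite{MSG} used instead the first
order law given by kinetic theory. They found that the gravitational
instability survives, and they obtained corrections to the Jeans wave number
from the discriminant of an approximate factor of the dispersion relation. A
discriminant, however, separates oscillating from non-oscillating modes and
need not mark the onset of growth. This point was taken up in Ref.~\cite{MGS},
where a correction due to heat conduction alone was derived, again by
approximate factorization. The first order law was later shown to have generic
instabilities too \cite{GRR}, so its predictions need an independent
justification.

Growth rates have since been computed for particular models. These include
Newtonian moment closures \cite{KRT}, the Lenard--Bernstein collision operator
\cite{NB} and the collisionless post-Newtonian gas \cite{Kremer}. For
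relativistic stars, numerical work indicates that viscosity slows down collapse
\cite{KR}. Model-independent bounds have been obtained for the dispersion
relations of media without gravity \cite{Gav,Ser}. To our knowledge, it has not
been established which Jeans growth rates are possible for a gas with given
transport coefficients, even in Newtonian gravity.

In this work we answer that question in general relativity. The background is
the Einstein static universe, so that no Jeans swindle is needed, and the gas
obeys the linearized Boltzmann equation with an arbitrary collision operator.
The main result, Theorem~\ref{th:range}, gives the exact set of growth rates
compatible with the three Navier--Stokes coefficients. The tool is the
separation of the distribution function into even and odd parts, which turns
the dispersion relation into a pair of dual variational problems. This device
is known in kinetic theory \cite{Cer} and in the theory of effective media
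\cite{CG,FP}. The critical wave number that appears along the way is the
relativistic counterpart of the criterion of Ref.~\cite{KK}, and is needed here
only as a preliminary.

Section II reduces the Einstein--Boltzmann equations to an oscillator coupled
to a dissipative system. In Sect.~III we obtain the dispersion relation and a
comparison theorem for its growing root. Section IV contains the exact range of
the growth rate, the error bound for the first order formalism and the
non-relativistic limit. Section V closes with some remarks on the scope of the
results.

\section{Linearized Transport Equations}

We set $c=k_B=\hbar=1$ and consider a simple gas of particles with mass $m>0$,
momentum $p$, energy $E$ and speed $v=p/E$. The equilibrium distribution
$f_0(E)$ is of J\"uttner, Fermi or uncondensed Bose type, with temperature
$T>0$ and chemical potential $\alpha T$. The number density, energy density and
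pressure are $n$, $e$ and $P$, and we write $w=e+P$ and $h=w/n$. With
cosmological constant $\Lambda=4\pi G(e+3P)$, this gas is an exact static source
for a three-sphere with metric $\gamma_{ij}$ and curvature
\begin{equation}
K=4\pi Gw .
\end{equation}

Let $Q$ be a real scalar harmonic, $\nabla^2Q=-k^2Q$, with
\begin{equation}
k^2=K(N^2-1),\qquad \lambda\equiv k^2-3K>0,\qquad N=3,4,\dots
\end{equation}
The homogeneous mode $N=1$ and the exceptional mode $N=2$ are not considered.
In the longitudinal gauge,
\begin{equation}
ds^2=-(1+2\Phi Q)\,dt^2+(1-2\Psi Q)\,\gamma_{ij}dx^idx^j .
\end{equation}
Momenta $p\hat n$ are measured in the orthonormal frame of the static
observers, and we put $f=f_0-f_0'\phi$. The linearized Boltzmann equation is
then \cite{MB}
\begin{equation}
\dot\phi+v\,\hat n\cdot\nabla\phi+L\phi
=pv\,\dot\Psi Q-p\,\Phi\,\hat n\cdot\nabla Q ,\label{boltz}
\end{equation}
where $\hat n\cdot\nabla$ is the derivative along the geodesics of $\gamma_{ij}$
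and $L$ is the linearized collision operator.

The scalar perturbations generated by $Q$ have the form
$\phi=\sum_{\ell=0}^{N-1}\phi_\ell(t,E)Q_\ell(x,\hat n)$. Here $Q_0=Q$, and
$Q_\ell$ is a spherical harmonic of degree $\ell$ in $\hat n$. After
normalization, Eqs.~(25) and (26) of Ref.~\cite{HSWZ} give
\begin{equation}
\hat n\cdot\nabla Q_\ell=k_{\ell+1}Q_{\ell+1}-k_\ell Q_{\ell-1},\qquad
k_\ell^2=\frac{\ell^2K(N^2-\ell^2)}{4\ell^2-1}.
\end{equation}
In particular $k_1^2=k^2/3$, $k_2^2=4\lambda/15$ and $k_N=0$. Also
$Q_1=\hat n^i\nabla_iQ/k_1$ and
$Q_2=\hat n^i\hat n^jQ_{\langle ij\rangle}/(k_1k_2)$, where
$Q_{\langle ij\rangle}$ is the traceless part of $\nabla_i\nabla_jQ$.

The amplitudes $\phi_\ell$ belong to the real Hilbert space $H$ of functions of
$E$ with product
\begin{equation}
(\phi,\psi)=g_s\int\frac{d^3p}{(2\pi)^3}\,(-f_0')\,\phi\,\psi ,
\end{equation}
$g_s$ being the spin degeneracy. Integration by parts gives $(p,p)=3w$ and
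$(p,v)=3n$.

By isotropy, $L$ acts on $\phi_\ell$ through an operator $L_\ell$ on $H$. We
call $L$ \emph{admissible} if every $L_\ell$ is self-adjoint and non-negative,
possibly unbounded, and
\begin{equation}
\ker L_0=\operatorname{span}\{1,E\},\qquad
\ker L_1=\operatorname{span}\{p\},\qquad
\ker L_\ell=\{0\}\quad(\ell\ge2).
\end{equation}
These conditions express detailed balance, the $H$ theorem and the conservation
laws. They are the standard properties of the linearized Boltzmann,
Uehling--Uhlenbeck and Landau operators \cite{CK}. Expressions such as
$(\phi,L\phi)$ are understood as quadratic forms. Equation (\ref{boltz}) becomes
\begin{equation}
\dot\phi_\ell+v\,(k_\ell\phi_{\ell-1}-k_{\ell+1}\phi_{\ell+1})+L_\ell\phi_\ell
=\delta_{\ell0}\,pv\dot\Psi-\delta_{\ell1}\,k_1p\,\Phi .\label{hier}
\end{equation}

The perturbations of the energy density, momentum density, pressure and
anisotropic stress are $\delta e\,Q$, $j\nabla_iQ$, $\delta P\,Q$ and
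$\Sigma\,Q_{\langle ij\rangle}$, where
\begin{equation}
\delta e=(E,\phi_0),\quad j=\frac{(p,\phi_1)}{3k_1},\quad
\delta P=\frac{(pv,\phi_0)}{3},\quad \Sigma=\frac{2\,(pv,\phi_2)}{15k_1k_2}.
\end{equation}
The scalar Einstein equations \cite{KS,HSWZ}, for a background with no
expansion, are
\begin{gather}
\lambda\Psi=-4\pi G\,\delta e,\qquad \dot\Psi=-4\pi G\,j,\qquad
\Psi-\Phi=8\pi G\,\Sigma,\label{constr}\\
\ddot\Psi-K\Psi+\tfrac13k^2(\Psi-\Phi)=4\pi G\,\delta P .\label{trace}
\end{gather}

Two sound speeds will be needed. A local equilibrium perturbation has the form
$\phi_0=T\delta\alpha+E\,\delta T/T$. Let $\Pi$ be the orthogonal projector onto
such functions. Then
\begin{equation}
c_\alpha^2=\Big(\frac{\partial P}{\partial e}\Big)_\alpha=\frac{w}{(E,E)},
\qquad c_s^2=\frac{\|\Pi(pv/3)\|^2}{w}.
\end{equation}
The second is the adiabatic sound speed, because $\phi_0=\Pi(pv/3)$ has
$\delta e=w$, $\delta n=n$ and $\delta P=\|\phi_0\|^2$. We define
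\begin{equation}
\psi_n=1-\frac{(1,E)}{(E,E)}E,\quad \psi_\eta=pv,\quad
\psi_\zeta=(1-\Pi)\frac{pv}{3},\quad \psi_\kappa=v-\frac{p}{h}.
\end{equation}
None of these vanishes. In particular $pv=E-m^2/E$ is not a combination of $1$
and $E$. The shear viscosity, bulk viscosity and thermal conductivity are given
by the Chapman--Enskog formulas
\begin{equation}
\eta=\tfrac1{15}(\psi_\eta,L_2^{-1}\psi_\eta),\quad
\zeta=(\psi_\zeta,L_0^{-1}\psi_\zeta),\quad
\kappa=\frac{h^2}{3T}(\psi_\kappa,L_1^{-1}\psi_\kappa).\label{coef}
\end{equation}
They are positive, and may be infinite for some admissible operators.

We now solve the constraints. With $X=-\Psi/K$, the first two equations in
(\ref{constr}) say that
\begin{equation}
\phi_0=c_\alpha^2\lambda X E+\chi_0,\qquad \phi_1=k_1\dot Xp+\chi_1,\qquad
\chi_0\perp E,\quad\chi_1\perp p .
\end{equation}
Put $\chi_\ell=\phi_\ell$ for $\ell\geq2$. The vector $\chi=(\chi_\ell)$ lies in
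$\mathcal H=E^\perp\oplus p^\perp\oplus H\oplus\dots\oplus H$, a sum of $N$
spaces. Let $(A\chi)_\ell$ be the projection of
$v(k_\ell\chi_{\ell-1}-k_{\ell+1}\chi_{\ell+1})$ onto the $\ell$th of them. The
operator $A$ is bounded and antisymmetric. Let $b\in\mathcal H$ have the two
non-zero components
\begin{equation}
b_0=\lambda\,(pv/3-c_\alpha^2E),\qquad b_2=-k_1k_2\,pv .
\end{equation}
Since $vE=p$, projecting Eq.~(\ref{hier}) onto $\mathcal H$ removes both $\Phi$
and $X$, leaving only $\dot X$. Eliminating $\Psi-\Phi$ from
Eq.~(\ref{trace}) gives $w(\ddot X-KX)=-\delta P+\frac23k^2\Sigma$. The two
results read
\begin{align}
\dot\chi+(A+L)\chi&=b\,\dot X,\label{red1}\\
w\lambda\,(\ddot X-\Omega X)&=-(b,\chi),\qquad
\Omega\equiv K-c_\alpha^2\lambda .\label{red2}
\end{align}

Conversely, take a solution of Eqs.~(\ref{red1}) and (\ref{red2}), and define
$\Phi$ by the last equation in (\ref{constr}). The two components of
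Eq.~(\ref{hier}) that were projected out are
$\delta\dot e=k^2j+3w\dot\Psi$ and
$w(\ddot X+\Phi)=-\delta P+\frac23\lambda\Sigma$, and both then hold
identically. The reduced system is therefore equivalent to the scalar
Einstein--Boltzmann equations.

From now on $\psi_n$ and $\psi_\zeta$ are regarded as vectors of $\mathcal H$
with $\ell=0$, $\psi_\kappa$ as one with $\ell=1$, and $\psi_\eta$ as one with
$\ell=2$. The kernel of $L$ in $\mathcal H$ is spanned by $\psi_n$, and
\begin{equation}
A\psi_n=k_1\psi_\kappa,\qquad
b=b_\parallel+\lambda\psi_\zeta-k_1k_2\psi_\eta,\qquad
\|b_\parallel\|^2=w\lambda^2d .\label{bdec}
\end{equation}
Here $b_\parallel$ is the projection of $b$ along $\psi_n$, and
$d=c_s^2-c_\alpha^2\geq0$.

\section{Dispersion Relation}

A solution proportional to $e^{st}$ with $s>0$ exists if and only if
\begin{equation}
\Delta(s)\equiv s^2-\Omega+\frac{sF(s)}{w\lambda}=0,\qquad
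F(s)=\big(b,(s+A+L)^{-1}b\big).\label{disp}
\end{equation}
Call a vector even or odd if it contains only even or only odd multipoles. The
source $b$ is even, $L$ preserves parity and $A$ reverses it. Writing
$(s+A+L)^{-1}b=x+y$ with $x$ even and $y$ odd, we have
\begin{equation}
(s+L)x+Ay=b,\qquad (s+L)y+Ax=0 .\label{split}
\end{equation}
Let $R=(s+L)^{-1}$. Eliminating $y$ gives $(s+L+A^TRA)x=b$, in which the
operator is positive. Hence
\begin{equation}
F(s)=\max_{x\ {\rm even}}\big[\,2(b,x)-(x,(s+L)x)-(Ax,RAx)\,\big].\label{max}
\end{equation}
Eliminating $x$ instead gives the Euler equation of the dual problem
\begin{equation}
F(s)=\min_{y\ {\rm odd}}\big[\,(y,(s+L)y)+(b-Ay,R(b-Ay))\,\big].\label{min}
\end{equation}
The value of the minimum is indeed $(y,(s+L)y)+(x,(s+L)x)=(b,x)$. In both
problems the extremum is attained only at the solution of Eq.~(\ref{split}).

Substituting $x=\xi/s$ in Eq.~(\ref{max}),
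\begin{equation}
sF(s)=\max_{\xi\ {\rm even}}\Big[2(b,\xi)-\|\xi\|^2-\frac{(\xi,L\xi)}{s}
-\big(A\xi,(s^2+sL)^{-1}A\xi\big)\Big].
\end{equation}
Thus $sF(s)$ is non-negative and non-decreasing, and the continuous function
$\Delta$ is strictly increasing.

Moreover, $sF(s)\to0$ as $s\to0$. To see this, note that $A\psi_n\neq0$, so we
can fix an odd $y$ in the form domain of $L$ with $b-Ay\perp\psi_n$. By the
spectral theorem $sR$ tends strongly to the projector onto $\psi_n$, and the
claim follows from Eq.~(\ref{min}). Consequently $\Delta$ has no positive zero
if $\Omega\le0$. It has exactly one, $s_*$, if $\Omega>0$, that is, if
\begin{equation}
k^2<k_J^2=4\pi Gw\,\big(3+c_\alpha^{-2}\big).\label{kJ}
\end{equation}
In that case $s_*^2\le\Omega<K$. Equation (\ref{kJ}) is Harrison's perfect fluid
criterion \cite{Har} with $c_s$ replaced by $c_\alpha$. It contains no
transport coefficient.

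We must check that no other solution grows faster. Write Eqs.~(\ref{red1}) and
(\ref{red2}) as $\dot U=\mathcal GU$ for $U=(X,V,\chi)$, with $V=\dot X$. The
operator $\mathcal G$ is a bounded perturbation of $-L$, so it generates a
semigroup. The form
\begin{equation}
[U,U']=w\lambda\,(VV'-\Omega XX')+(\chi,\chi')
\quad\text{obeys}\quad\frac{d}{dt}[U,U]=-2(\chi,L\chi).\label{energy}
\end{equation}
For $\Omega\le0$ this excludes exponential growth.

For $\Omega>0$ the form has exactly one negative direction. Let $U_*$ be the
growing mode. The $\ell=2$ component of Eq.~(\ref{red1}) shows that its part
$\chi_*$ is not a multiple of $\psi_n$. Hence
$[U_*,U_*]=-(\chi_*,L\chi_*)/s_*<0$. Let $J(X,V,\chi)=(X,-V,\mathcal P\chi)$,
with $\mathcal P=(-1)^\ell$. Then $J$ preserves the form, and
\begin{equation}
[JU',\mathcal GU]=-w\lambda\Omega\,(V'X+VX')+V'(b,\chi)+V(b,\chi')
-(\chi',\mathcal P(A+L)\chi)
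\end{equation}
is symmetric in $U$ and $U'$. It follows that the subspace $W$ defined by
$[JU_*,U]=0$ is invariant under the evolution. Since $JU_*$ is a negative
vector, the form is positive on $W$ and equivalent there to the squared norm.
In particular $U_*\notin W$. By Eq.~(\ref{energy}), every solution is therefore
a multiple of $e^{s_*t}U_*$ plus a term that stays bounded for $t\geq0$. So
$s_*$ is the growth rate of the initial value problem. We assume
Eq.~(\ref{kJ}) in all that follows.

The bracket in Eq.~(\ref{max}) contains the even part of $L$ directly, and the
odd part only through $R$. It cannot increase when the former is raised or the
latter is lowered. As $\Delta$ is increasing in $s$, we obtain a first result.

\begin{theorem}\label{th:comp}
Let $L$ and $L'$ be admissible, with $L'_\ell\geq L_\ell$ for even $\ell$ and
$L'_\ell\le L_\ell$ for odd $\ell$, as quadratic forms. Then $s_*'\ge s_*$.
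\end{theorem}

By Eq.~(\ref{coef}), such a change lowers the viscosities and raises the
conductivity. In this sense viscosity retards the collapse and heat conduction
hastens it, however long the mean free path may be.

\section{Corrections to the Jeans growth rate and non-relativistic limit}

Suppose that $\eta$, $\zeta$ and $\kappa$ are finite. We introduce the
equilibrium quantities
\begin{equation}
M_\eta=\frac{\|\psi_\eta\|^2}{15},\qquad
M_\zeta=\|\psi_\zeta\|^2=\frac53M_\eta-wc_s^2,\qquad
c_h^2=\frac{\|\psi_\kappa\|^2}{3\|\psi_n\|^2},
\end{equation}
and with them a thermal diffusivity and three times,
\begin{equation}
D=\frac{T\kappa}{h^2\|\psi_n\|^2},\qquad
\tau_\eta=\frac{\eta}{M_\eta},\qquad \tau_\zeta=\frac{\zeta}{M_\zeta},\qquad
\tau_\kappa=\frac{D}{c_h^2}.
\end{equation}
These times are not new parameters: they are fixed by the transport
coefficients and the equilibrium state. For $i=\eta,\zeta,\kappa$, they satisfy
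$(\psi_i,L^{-1}\psi_i)=\tau_i\|\psi_i\|^2$. The function $t/(1+st)$ is strictly
concave. Jensen's inequality for the spectral measure of $L^{-1}$ therefore
gives
\begin{equation}
(\psi_i,R\psi_i)\le\frac{\tau_i\|\psi_i\|^2}{1+s\tau_i},\label{jensen}
\end{equation}
with equality only if $L\psi_i=\psi_i/\tau_i$.

\emph{Upper bound on the rate.} Take $x=u\psi_n$ in Eq.~(\ref{max}), use
Eqs.~(\ref{bdec}) and (\ref{jensen}), and maximize over the number $u$. The
result is
\begin{equation}
F(s)\ge F_+(s)\equiv\frac{w\lambda^2d}{s+k^2D/(1+s\tau_\kappa)}.\label{Fp}
\end{equation}
The inequality is strict. Otherwise the true $x$ would be a multiple of
$\psi_n$, and $y=-RAx$ would have only an $\ell=1$ component. The $\ell=2$
component of Eq.~(\ref{split}) would then give $y_1=-k_1p$, which contradicts
$y_1\perp p$.

\emph{Lower bound on the rate.} Take $y=0$ in Eq.~(\ref{min}). Since
$15k_1^2k_2^2=\frac43k^2\lambda$, Eqs.~(\ref{bdec}) and (\ref{jensen}) give
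\begin{equation}
F(s)\le(b,Rb)\le F_-(s)\equiv\frac{w\lambda^2d}{s}
+\frac{\lambda^2\zeta}{1+s\tau_\zeta}
+\frac43\,\frac{k^2\lambda\eta}{1+s\tau_\eta}.\label{Fm}
\end{equation}
Again $F<F_-$. Equality would require $Ax=0$ for $x=Rb$, together with equality
in Eq.~(\ref{jensen}) for $\psi_\zeta$ and $\psi_\eta$. Then $k_1x_0-k_2x_2$
would be a positive multiple of $pv$ plus a combination of $1$ and $E$. But
$(Ax)_1=0$ forces it to be a multiple of $E$, which is impossible.

Inserting $F_\pm$ in Eq.~(\ref{disp}) gives two increasing functions of $s>0$,
\begin{align}
\Delta_+(s)&=s^2-K+\lambda\left[c_\alpha^2+
\frac{(c_s^2-c_\alpha^2)\,s}{s+k^2D/(1+s\tau_\kappa)}\right],\label{Dp}\\
\Delta_-(s)&=s^2-K+\lambda c_s^2+\frac{s}{w}\left[
\frac{\lambda\zeta}{1+s\tau_\zeta}+\frac43\,\frac{k^2\eta}{1+s\tau_\eta}\right].
\label{Dm}
\end{align}
They describe an inviscid fluid with Cattaneo heat conduction and a
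non-conducting fluid with Maxwell viscous stresses, two special cases of the
Israel--Stewart type \cite{IS}. Clearing denominators turns each equation
$\Delta_\pm=0$ into a quartic. Let $s_\pm$ be the positive zeros, with $s_-=0$
when $\lambda c_s^2\ge K$. We have shown that $\Delta_+<\Delta<\Delta_-$, and so
$s_-<s_*<s_+$.

\emph{Optimality.} We next show that a transport coefficient can be held fixed
while its effect at any $s>0$ is made to vanish. Let $\psi\ne0$ be a vector in
an infinite-dimensional Hilbert space, let $\tau>0$, and let $e_j$ be an
orthonormal sequence orthogonal to $\psi$. Define unit vectors $u_j$ and
operators $S_j=S_j[\psi,\tau]$ by
\begin{equation}
u_j=\frac{\psi}{\sqrt j\,\|\psi\|}+\sqrt{1-\frac1j}\;e_j,\qquad
S_j^{-1}z=\frac{\tau}{j}\,z+\tau(j-1)(u_j,z)\,u_j .
\end{equation}
Each $S_j$ is bounded and positive, has a bounded inverse, and satisfies
$(\psi,S_j^{-1}\psi)=\tau\|\psi\|^2$. Since $u_j$ tends weakly to zero, for every
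fixed $z$ and $s>0$ we have
\begin{equation}
\big(z,(s+S_j)^{-1}z\big)\le\frac{\tau}{j}\|z\|^2+\frac{(u_j,z)^2}{s}
\longrightarrow0 .\label{hide}
\end{equation}
In the two constructions below, $L_0$ and $L_1$ are specified on the orthogonal
complements of their kernels. All the operators are admissible and have exactly
the prescribed $\eta$, $\zeta$ and $\kappa$.

To approach $s_+$, take
\[
L_0=S_j[\psi_\zeta,\tau_\zeta],\quad L_1=1/\tau_\kappa,\quad
L_2=S_j[\psi_\eta,\tau_\eta],\quad L_\ell=1/\tau_\eta\ \ (\ell\ge3).
\]
Use $y=\beta\psi_\kappa$ in Eq.~(\ref{min}). The vector $b-Ay$ does not depend
on $j$ and has components only in $\ell=0,2$. By Eq.~(\ref{hide}), only its
projection along $\psi_n$ contributes in the limit:
\begin{equation}
\limsup_{j\to\infty}F(s)\le\beta^2\|\psi_\kappa\|^2\Big(s+\frac1{\tau_\kappa}\Big)
+\frac{\big[(b,\psi_n)+k_1\beta\|\psi_\kappa\|^2\big]^2}{s\,\|\psi_n\|^2}.
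\end{equation}
The minimum of the right hand side over $\beta$ is $F_+(s)$. Hence
$\Delta\to\Delta_+$ pointwise, and by monotonicity $s_*\to s_+$.

To approach $s_-$, take
\[
L_0=1/\tau_\zeta,\quad L_1=S_j[\psi_\kappa,\tau_\kappa],\quad
L_2=1/\tau_\eta,\quad L_\ell=j/\tau_\eta\ \ (\ell\ge3).
\]
The vector $x=Rb$ does not depend on $j$, and $Ax$ has components only in
$\ell=1,3$. Thus $(Ax,RAx)\to0$, and Eq.~(\ref{max}) gives
$\liminf F\ge(b,Rb)=F_-$. Hence $\Delta\to\Delta_-$ pointwise and
$s_*\to s_-$. This includes the case $s_-=0$, in which $\Delta_-$ is positive
for all $s>0$.

Finally, let $L$ and $L'$ be members of the two sequences. On the complement of
their common kernel, join them by
$[(1-\vartheta)L^{-1}+\vartheta L'^{-1}]^{-1}$ with $0\le\vartheta\le1$. This
path is continuous in norm and consists of admissible operators. It preserves
the coefficients (\ref{coef}), which are linear in $L^{-1}$. Along the path
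$\Delta(s)$ varies continuously, and so does its zero, which therefore takes
every intermediate value. This proves the main result.

\begin{theorem}\label{th:range}
Fix the equilibrium state, a harmonic $N\geq3$ with $k<k_J$, and finite positive
values of $\eta$, $\zeta$ and $\kappa$. The growth rates of the linearized
Einstein--Boltzmann system, over all admissible collision operators with these
coefficients, form exactly the open interval $(s_-,s_+)$ determined by
Eqs.~(\ref{Dp}) and (\ref{Dm}).
\end{theorem}

The upper end depends on $\kappa$ alone and the lower end on $\eta$ and $\zeta$
alone. Between the adiabatic and the true thresholds, where
$\lambda c_\alpha^2<K<\lambda c_s^2$, Eq.~(\ref{Dp}) implies
$s_*<k^2D\,\Omega/(\lambda c_s^2-K)$. Growth in that band is thus limited by the
rate of heat diffusion.

\emph{Bounds independent of the collisions.} The intervals of
Theorem~\ref{th:range} expand as the coefficients increase. When
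$\tau_\eta,\tau_\zeta,\tau_\kappa\to\infty$, the equations $\Delta_\pm=0$ can be
solved explicitly, and we find
\begin{equation}
\max\Big\{0,\;K-(3k^2-5K)\frac{M_\eta}{w}\Big\}<s_*^2<
\frac{B+\sqrt{B^2+4k^2c_h^2\,\Omega}}{2},\label{univ}
\end{equation}
with $B=K-\lambda c_s^2-k^2c_h^2$. By Theorem~\ref{th:range}, every value in
this range occurs. The inequalities also hold when some coefficients are
infinite. It suffices to replace Eq.~(\ref{jensen}) by the strict inequality
$(\psi_i,R\psi_i)<\|\psi_i\|^2/s$ in the derivation of Eqs.~(\ref{Fp}) and
(\ref{Fm}). Equation (\ref{univ}) is therefore the exact range over all
admissible operators.

\emph{Accuracy of the first order formalism.} To first order in the gradients,
the solution of Eq.~(\ref{red1}) is
\begin{equation}
\chi=u\psi_n-k_1uL^{-1}\psi_\kappa+\dot X\,L^{-1}(b-b_\parallel),\qquad
u=T\delta\alpha .
\end{equation}
This gives the Navier--Stokes stresses and the heat flux
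$-\kappa(\nabla T-T\nabla P/w)$. The latter is the kinetic theory law used in
Ref.~\cite{MSG}; the fluid velocity here is that of the energy frame. The
component of Eq.~(\ref{red1}) along $\psi_n$ becomes
$\|\psi_n\|^2(\dot u+k^2Du)=(b,\psi_n)\dot X$. The first order dispersion
relation is then
\begin{equation}
\Delta_1(s;\Gamma,D)\equiv s^2-\Omega+\Gamma s+\frac{\lambda d\,s}{s+k^2D}=0,
\qquad\Gamma=\frac{\lambda\zeta+\frac43k^2\eta}{w}.\label{D1}
\end{equation}
The function $\Delta_1$ increases with $s>0$. Let $s_1(\Gamma,D)$ be its
positive zero.

The operators $S_j$ have arbitrarily slow modes. Suppose now that such modes
are absent, in the sense that there are a collision time $\tau_c$ and a mean
free path $l_c$ with
\begin{equation}
(\chi,L\chi)\ge\frac{\|\chi\|^2}{\tau_c},\qquad
(\chi,L\chi)\ge\frac{(\chi,v\chi)}{l_c}\qquad\text{for all }\chi\perp\psi_n .
\label{gap}
\end{equation}
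The first condition is a spectral gap, which holds for hard interactions
\cite{DE}. It implies the second with $l_c=\tau_c$, although a shorter $l_c$ may
be available in a cold gas. Define
\begin{equation}
\epsilon=k\,l_c+\tau_c\sqrt{4\pi Gw},
\end{equation}
assume $\epsilon<1$, and put $a=kl_c$ and $r=1/(1-\epsilon)$.

We have $k_\ell\le k\ell/\sqrt{4\ell^2-1}$. The numbers $\ell/\sqrt{4\ell^2-1}$
are the off-diagonal entries of the Jacobi matrix of the Legendre polynomials,
which has norm one. For even $\xi\perp\psi_n$ and odd $y$, it follows that
\[
|(y,A\xi)|\le k\,\|\sqrt v\,y\|\,\|\sqrt v\,\xi\|
\le a\,(y,Ly)^{1/2}(\xi,L\xi)^{1/2},
\]
and hence $(A\xi,RA\xi)\le a^2(\xi,L\xi)$. Also, by Eq.~(\ref{gap}),
$(A\psi_n,RA\psi_n)$ lies between $k^2D\|\psi_n\|^2/(1+s\tau_c)$ and
$k^2D\|\psi_n\|^2$.

Write $x=u\psi_n+\xi$, and let $\mathcal Q=(x,(s+L)x)+(Ax,RAx)$ be the quadratic
part of Eq.~(\ref{max}). Its cross term satisfies
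\[
2|u\,(A\psi_n,RA\xi)|\le a\,u^2(A\psi_n,RA\psi_n)+a^{-1}(A\xi,RA\xi).
\]
Therefore
\begin{align}
\mathcal Q&\le u^2\|\psi_n\|^2\big[s+(1+a)k^2D\big]
+(1+s\tau_c+a+a^2)(\xi,L\xi),\\
\mathcal Q&\ge u^2\|\psi_n\|^2\Big[s+\frac{1-a}{1+s\tau_c}\,k^2D\Big]
+(1-a+a^2)(\xi,L\xi).
\end{align}
For $0<s\le\sqrt K$ we have $a+s\tau_c\le\epsilon$. The two factors
$1+a$ and $1+s\tau_c+a+a^2$ are then at most $r$, and the corresponding factors
in the second line are at least $1/r$. Maximizing separately over $u$ and $\xi$,
with $(b-b_\parallel,L^{-1}(b-b_\parallel))=w\lambda\Gamma$, gives
\begin{equation}
\Delta_1(s;\Gamma/r,rD)\le\Delta(s)\le\Delta_1(s;r\Gamma,D/r).\label{sandwich}
\end{equation}
By inspection of Eq.~(\ref{D1}), the left member is at least
$\Delta_1(s/r;\Gamma,D)$ and the right member is at most
$\Delta_1(rs;\Gamma,D)$. Evaluating these inequalities at $s=s_*<\sqrt K$ gives
our last result.

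\begin{theorem}\label{th:first}
If Eq.~(\ref{gap}) holds with $\epsilon<1$, then
$s_1(r\Gamma,D/r)\le s_*\le s_1(\Gamma/r,rD)$, and
\begin{equation}
(1-\epsilon)\,s_1(\Gamma,D)\le s_*\le\frac{s_1(\Gamma,D)}{1-\epsilon}.
\end{equation}
\end{theorem}

This controls the relative error, so it remains informative as $k\to k_J$, where
both rates vanish.

\emph{J\"uttner gas and non-relativistic limit.} Let $z=m/T$, let
$\mathcal K_i$ be the modified Bessel functions of $z$, and let
${\rm Ki}_1=\int_z^\infty\mathcal K_0$. For classical statistics
$h=m\mathcal K_3/\mathcal K_2$, and the heat capacity per particle is
$c_v=(m^2+5hT-h^2)/T^2-1$. Then
\begin{equation}
c_\alpha^2=\frac{hT}{m^2+3hT},\qquad
c_s^2=\frac{T}{h}\Big(1+\frac1{c_v}\Big),\qquad
\|\psi_n\|^2=\frac{nTc_v}{m^2+3hT}.
\end{equation}
The remaining quantities involve a single further integral,
\begin{equation}
I=(v,v)=\frac nT\Big[1-\frac{z\,(\mathcal K_1-{\rm Ki}_1)}{\mathcal K_2}\Big],
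\qquad M_\eta=\frac{3w-m^2I}{15},\qquad \|\psi_\kappa\|^2=I-\frac{3n}{h}.
\end{equation}
For $T/m\to0$ one has $w\simeq\rho=mn$, $c_\alpha^2\simeq T/m$,
$c_s^2\simeq c_h^2\simeq5T/3m$, $M_\eta\simeq nT$ and $D\simeq2\kappa/3n$.
Equation (\ref{kJ}) then reduces to the isothermal criterion of Ref.~\cite{KK}.
Keeping $Z=k^2T/(4\pi G\rho m)$ fixed in $(0,1)$, the range (\ref{univ}) tends to
\begin{equation}
\max\{0,\,1-3Z\}<\frac{s_*^2}{4\pi G\rho}<
\frac12-\frac{5Z}{3}+\sqrt{\frac14+\frac{10Z^2}{9}} .\label{cold}
\end{equation}
At the adiabatic Jeans length, $Z=3/5$, the upper limit is
$\sqrt{13/20}-1/2\approx0.31$. For small viscosity and large conductivity,
Eq.~(\ref{D1}) gives instead a value approaching $1-Z=0.4$. Outside the domain
of Theorem~\ref{th:first}, the first order formalism can thus predict a rate
that no admissible collision operator produces.

\section{Conclusions and final remarks}

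The qualitative conclusion of Ref.~\cite{MSG}, that the gravitational
instability survives relativistic heat conduction, holds for the
Einstein--Boltzmann system itself. The transport coefficients, however, correct
the growth rate and not the Jeans wave number. Theorem~\ref{th:range} states
everything that the three coefficients imply about that rate: it lies between
$s_-$ and $s_+$, and it may lie anywhere in between. A narrower prediction
requires more information about the collisions. Theorem~\ref{th:first} shows
that a short collision time and mean free path suffice, and it justifies the
use of the first order law for the Jeans mode in spite of the instabilities
found in Ref.~\cite{GRR}.

The analysis is linear and concerns scalar perturbations of a static
background. Expansion has not been included. The bounds apply to every
admissible operator, and so to those derived from binary cross sections, but
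their optimality refers to the whole admissible class. We do not claim that the
extremal sequences come from a cross section. For a specified interaction, any
trial functions in Eqs.~(\ref{max}) and (\ref{min}) give a rigorous enclosure
of the growth rate. Which part of the interval binary collisions can reach
remains an open question.

\begin{thebibliography}{99}
\bibitem{MSG} J. H. Mondrag\'on-Su\'arez, A. Sandoval-Villalbazo and
A. L. Garc\'{\i}a-Perciante, arXiv:1201.4423.
\bibitem{Jeans} J. H. Jeans, Phil. Trans. R. Soc. A \textbf{199}, 1 (1902).
\bibitem{KK} S. Kato and S. S. Kumar, Publ. Astron. Soc. Japan \textbf{12}, 290
(1960); S. S. Kumar, \emph{ibid.} \textbf{12}, 552 (1960).
\bibitem{HL} W. A. Hiscock and L. Lindblom, Phys. Rev. D \textbf{31}, 725 (1985).
\bibitem{MGS} A. R. M\'endez, A. L. Garc\'{\i}a-Perciante and
A. Sandoval-Villalbazo, arXiv:1606.03115.
\bibitem{GRR} A. L. Garc\'{\i}a-Perciante, M. E. Rubio and O. A. Reula,
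arXiv:1908.04445.
\bibitem{KRT} G. M. Kremer, M. G. Richarte and F. Teston, arXiv:1801.06392.
\bibitem{NB} C. S. Ng and A. Bhattacharjee, arXiv:2109.07806.
\bibitem{Kremer} G. M. Kremer, arXiv:2108.03885.
\bibitem{KR} L. S. Keeble and J. Redondo-Yuste, arXiv:2603.23622.
\bibitem{Gav} L. Gavassino, arXiv:2607.10148.
\bibitem{Ser} A. Serantes, arXiv:2612.02945.
\bibitem{Cer} C. Cercignani, J. Stat. Phys. \textbf{1}, 297 (1969).
\bibitem{CG} A. V. Cherkaev and L. V. Gibiansky, J. Math. Phys. \textbf{35}, 127
(1994).
\bibitem{FP} A. Fannjiang and G. Papanicolaou, SIAM J. Appl. Math. \textbf{54},
333 (1994).
\bibitem{MB} C.-P. Ma and E. Bertschinger, Astrophys. J. \textbf{455}, 7 (1995).
\bibitem{HSWZ} W. Hu, U. Seljak, M. White and M. Zaldarriaga, Phys. Rev. D
\textbf{57}, 3290 (1998), arXiv:astro-ph/9709066.
\bibitem{CK} C. Cercignani and G. M. Kremer, \emph{The Relativistic Boltzmann
Equation: Theory and Applications} (Birkh\"auser, Basel, 2002).
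\bibitem{KS} H. Kodama and M. Sasaki, Prog. Theor. Phys. Suppl. \textbf{78}, 1
(1984).
\bibitem{Har} E. R. Harrison, Rev. Mod. Phys. \textbf{39}, 862 (1967).
\bibitem{IS} W. Israel and J. M. Stewart, Ann. Phys. (N.Y.) \textbf{118}, 341
(1979).
\bibitem{DE} M. Dudy\'nski and M. L. Ekiel-Je\.zewska, Commun. Math. Phys.
\textbf{115}, 607 (1988).
\end{thebibliography}

\end{document}
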